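# Homomorphisms of commutator subgroups of braid groups to braid groups with any number of strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for any $m$, a homomorphism $B'_4\to B_m$ is injective or factors through $B'_3$. An injective one is built from cablings, and it is irreducible only if $m=4$ and it agrees with an automorphism of $B_4$ modulo the center. Similar results hold for every subgroup of $B_4$ which contains the kernel of $B_4\to B_3$ and, modulo the center, non-zero powers of $\sigma_1$ and $\sigma_2$. The corresponding statements for $B'_n$, $n\ge5$, are deduced from the case $n=4$.

## 1. Introduction

Let $B_n$ be the braid group with standard generators $\sigma_1,\dots,\sigma_{n-1}$. Its commutator subgroup $B'_n$ is the kernel of the exponent sum $e:B_n\to\mathbb Z$, and for $n\ge3$ its center $Z(B_n)$ is generated by the full twist $\Delta_n^2$. We view $B_n$ as the mapping class group of the $n$-punctured disk $\mathbb D_n$. A subgroup is *irreducible* if it preserves no non-empty system of disjoint essential curves, and a homomorphism is irreducible if its image is.

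The study of homomorphisms $B'_n\to B_m$ goes back to Lin [11], who proved that they are trivial when $n\ge5$ and $m<n$. For $m=n$ they were classified by Kordek and Margalit [10] when $n\ge7$, and by Orevkov [13] when $n\ge4$. Chen, Kordek and Margalit [4] treated $n\ge7$, $m\le2n-5$. For the whole braid group, following Castel [3] and [4], De Pool, Huxford, Minahan and Schillewaert [5] classified the irreducible homomorphisms $B_n\to B_m$ for $n\ge5$ and all $m$.

The main subject of this paper is the case $n=4$ with arbitrary $m$. The methods just cited do not cover it. Those for $n\ge5$ need many commuting generators, and the proof for $n=4$ in [13] uses a list of centralizers in the target which is specific to $m=4$.

We now state the results. Let $R:B_4\to B_3$ be given by $\sigma_1,\sigma_3\mapsto\sigma_1$, $\sigma_2\mapsto\sigma_2$. Put
$$K_4=\ker R,\qquad K_n=B'_n\quad(n\ge5).$$
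Call a subgroup $\Gamma\subset B_n$ *admissible* if $K_n\subset\Gamma$ and $\sigma_1^k,\sigma_2^k\in\Gamma\cdot Z(B_n)$ for some $k\ge1$.

The group $B'_n$ is admissible, since it contains $\sigma_i^{n(n-1)}\Delta_n^{-2}$. A finite index subgroup of an admissible group is admissible as soon as it contains $K_n$. The groups $\langle K_4,\sigma_1^k,\sigma_2^k\rangle$ are admissible too, and for $k\ge3$ they have infinite index even modulo the center.

**Theorem 1.1.** *Let $n\ge4$, let $\Gamma\subset B_n$ be admissible, and let $\varphi:\Gamma\to B_m$ be irreducible. Then either $\varphi(K_n)=1$, or $m=n$ and $\varphi(g)=f(g)\tau(g)$ for some $f\in\operatorname{Aut}(B_n)$ and some homomorphism $\tau:\Gamma\to Z(B_n)$.*

**Corollary 1.2.** *If $m\ne4$, every irreducible homomorphism $B'_4\to B_m$ factors through $R:B'_4\to B'_3$. If $n\ge5$ and $B'_n\to B_m$ is non-trivial and irreducible, then $m=n$ and it extends to an automorphism of $B_n$.*

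The second assertion uses that $B'_n$ is perfect for $n\ge5$ [8].

Now let $\varphi:\Gamma\to B_m$ be arbitrary. A *block* of $\varphi$ is a subdisk $\Omega\subset\mathbb D_m$, possibly all of $\mathbb D_m$, together with $n$ disjoint punctured subdisks of $\Omega$, called *tubes*, such that:

- the tubes contain all the punctures of $\Omega$;
- $\varphi(K_n)$ preserves $\Omega$ and permutes the tubes;
- deleting the strings outside $\Omega$ and shrinking each tube to one string gives a homomorphism $K_n\to B_n$ which extends to an automorphism of $B_n$.

All tubes of a block have the same number of punctures, because $K_n$ is transitive on the strings.

**Theorem 1.3.** *Let $n\ge4$ and let $\Gamma\subset B_n$ be admissible. Every homomorphism $\varphi:\Gamma\to B_m$ has a (possibly empty) family of disjoint blocks which is permuted by $\varphi(\Gamma)$ and whose union supports $\varphi(K_n)$.*

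**Corollary 1.4.** *The kernel of such a $\varphi$ contains $K_n$ or lies in $Z(B_n)$. In particular, every homomorphism from $B'_4$ to any braid group is injective or factors through $B'_3$.*

**Corollary 1.5.** *If moreover $m<2n$ and $\varphi(K_n)\ne1$, then $m\ge n$ and, up to an automorphism of $B_m$, we have $\varphi(g)=g\,\theta(g)$, where $\theta$ is a homomorphism from $\Gamma/K_n$ to the centralizer of $B_n$ in $B_m$.*

For $\Gamma=B'_n$ and $m=n$, Corollary 1.5 gives Theorems 1.1 and 1.4 of [13]. For $\Gamma=B_n$ and $n\ge5$, Theorem 1.1 is Theorem B of [5]. We do not use these results.

Everything follows from a statement about pairs of braids. By [8] (see also [13, §3]), the group $K_4$ is free on $c=\sigma_3\sigma_1^{-1}$ and $v=\sigma_2c\sigma_2^{-1}c^{-1}$, and
$$\sigma_1c\sigma_1^{-1}=c,\qquad\sigma_1v\sigma_1^{-1}=c^{-1}v,\qquad\sigma_2c\sigma_2^{-1}=vc,\qquad\sigma_2v\sigma_2^{-1}=v.\tag{1}$$

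**Theorem 1.6.** *Let $x,y\in B_m$ generate a non-trivial irreducible subgroup. Suppose that, for some $k\ge1$, each of the pairs $(x,x^ky)$ and $(y^kx,y)$ is simultaneously conjugate to $(x,y)$. Then $m=4$, and an automorphism of $B_4$ takes $(c,v)$ to $(x,y)$.*

In particular, this determines the irreducible homomorphisms $F_2\to B_m$ whose conjugacy class has finite $\operatorname{Out}(F_2)$-orbit. See [1] for the analogous problem with hyperbolic targets.

**Remark 1.7.** Neither condition in the definition of admissibility can be dropped.

By (1), $\langle K_4,\sigma_1\rangle=\langle\sigma_1,v\mid[\sigma_1,v\sigma_1v^{-1}]=1\rangle$. For every odd $m\ge5$, the assignment $\sigma_1\mapsto\sigma_1$, $v\mapsto(\sigma_1\cdots\sigma_{m-1})^2$ maps this group onto $B_m$ and sends $c$ to $\sigma_3\sigma_1^{-1}$. So powers of one generator do not suffice.

Also, the stabilizer of a string has finite index in $B'_n$. Lifting through $z\mapsto z^d$ maps it irreducibly to $B_{d(n-1)+1}$, since pseudo-Anosov braids lift to pseudo-Anosov braids.

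We do not know whether Theorem 1.1 holds for every $\Gamma$ with $K_4\subset\Gamma\subset B_4$ and $\Gamma/K_4$ not virtually abelian.

**Remark 1.8.** Theorem 1.3 does not describe what happens inside the tubes, and there is no restriction there. Any homomorphism from the stabilizer of a string in $\Gamma$ to $B_\ell$ induces a homomorphism $\Gamma\to(B_\ell)^n\rtimes B_n\subset B_{\ell n}$ with a single block.

## 2. Reduction systems

A *curve* in $\mathbb D_m$ is a simple closed curve enclosing between $2$ and $m-1$ punctures. An *arc* is an embedded segment $a$ joining two punctures, and $\sigma_a$ denotes the half-twist along it. Curves, arcs and subdisks are taken up to isotopy. Two curves *cross* if they cannot be made disjoint. Every automorphism of $B_m$ is induced by a homeomorphism of $\mathbb D_m$, possibly orientation-reversing [6].

For a subgroup $H\subset B_m$, let $C(H)$ be the set of curves with finite $H$-orbit which cross no curve with finite $H$-orbit. This is a multicurve preserved by the normalizer of $H$. The disks bounded by its outermost curves are the *$H$-disks*. Shrinking each of them to a puncture defines a homomorphism $g\mapsto\bar g$ from the normalizer of $H$ to a braid group, and $\bar g=1$ exactly when $g$ is supported in the $H$-disks (cf. [4, §3]).

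For $H=\langle g\rangle$ we get the canonical reduction system $C(g)$ and the *$g$-disks*. The components of the complement of $C(g)$ are the *pieces* of $g$. We use the following standard facts; see [2, 7, 9] for (N1)–(N3) and [12] for (N4).

**(N1)** Some power of $g$ preserves each piece and is trivial or pseudo-Anosov on it, up to boundary twists. Every invariant multicurve with this property contains $C(g)$. Consequently $C(g)$ contains the canonical reduction system of the restriction of $g$ to any invariant subsurface. Also $C(g^k)=C(g)$ for $k\neq 0$, and the systems of commuting braids do not cross.

**(N2)** Commuting pseudo-Anosov classes have the same pair of invariant foliations. A class preserving each of the two up to scaling is periodic if it preserves their measures, and pseudo-Anosov otherwise.

**(N3)** A closed geodesic, simple or not, whose homotopy class is $g$-invariant does not cross $C(g)$. Indeed, $g$ is periodic on the subsurface which it fills.

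**(N4)** The twist number $\omega:B_m\to\mathbb R$ is a homogeneous quasimorphism with $\omega(\Delta_m^2)=1$. It vanishes on braids supported in a disjoint union of disks bounded by curves.

Since braid groups are torsion-free, a periodic braid with zero exponent sum is trivial.

**Lemma 2.1.** *Let $g$ and $h$ commute, and let $C=C(g)\cup C(h)$. Then $C(gh)\subset C$. Each pseudo-Anosov piece of $g$ or $h$ is a component of the complement of $C$, and each pseudo-Anosov piece of $gh$ is a pseudo-Anosov piece of $g$ or of $h$.*

*Proof.* All three braids preserve the multicurve $C$, so their pseudo-Anosov pieces are not subdivided by $C$. Hence, on each component of the complement of $C$, suitable powers of $g$ and $h$ are trivial or pseudo-Anosov. By (N2) the same holds for $gh$, so $C(gh)\subset C$ by (N1). A pseudo-Anosov piece of $gh$ is therefore one of these components, and $g,h$ cannot both be periodic on it. ∎

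**Lemma 2.2.** *(a) $C(\bar H)=\varnothing$. (b) If $C(H)=\varnothing$ and $e(H)=0$, then $H$ is trivial or irreducible.*

*Proof.* (a) A curve with finite $\bar H$-orbit gives a curve $\gamma\notin C(H)$ with finite $H$-orbit lying outside the $H$-disks. It crosses another curve with finite $H$-orbit. The latter does not cross $C(H)$, so it also lies outside the $H$-disks. Thus $\gamma\notin C(\bar H)$.

(b) Suppose that some curves have finite orbits. The subsurface filled by all such curves is filled by finitely many of them, and its essential boundary curves belong to $C(H)$. So it is all of $\mathbb D_m$. Then every element of $H$ is periodic, hence trivial. ∎

**Lemma 2.3.** *Let $n\ge4$. A homeomorphism of $\mathbb D_n$ which acts trivially on $K_n$ by conjugation fixes every arc. In particular, the centralizer of $K_n$ in $B_n$ is $Z(B_n)$.*

*Proof.* For disjoint arcs $a,a'$, the braid $\sigma_{a'}\sigma_a^{-1}$ is conjugate to $c$ and lies in $K_n$. So the homeomorphism preserves its canonical reduction system, and hence the set $\{a,a'\}$. Now use two different arcs $a'$ for the same $a$. ∎

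**Lemma 2.4.** *Let $\Gamma\subset B_n$ be admissible, let $\varphi:\Gamma\to B_m$ be a homomorphism, and let $H=\varphi(K_n)$.*

*(a) We have $e(H)=0$. If $\varphi$ is irreducible, then $H$ is trivial or irreducible.*

*(b) If $m=n$ and $\varphi$ agrees on $K_n$ with $f\in\operatorname{Aut}(B_n)$, then $\tau(g)=f(g)^{-1}\varphi(g)$ is a homomorphism to $Z(B_n)$.*

*Proof.* (a) For $n=4$, (1) shows that $c^kv$ is conjugate in $\Gamma$ to $v$, and $v^kc$ to $c$. For $n\ge5$, the group $K_n$ is perfect. So $e(H)=0$ in both cases. If $\varphi$ is irreducible, the $\varphi(\Gamma)$-invariant multicurve $C(H)$ is empty, and Lemma 2.2(b) applies.

(b) (Cf. [13, Lemma 3.11].) The braid $\tau(g)$ centralizes $f(K_n)$, so it is central by Lemma 2.3. ∎

## 3. The case $n=4$

Let $x,y$ be as in Theorem 1.6. The hypothesis is symmetric, so **every lemma below also holds with $x$ and $y$ exchanged**. We shall show that $x$ and $y$ are supported in disks, and then study how the two families of disks overlap.

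Choose $\alpha\in B_m$ with $\alpha x\alpha^{-1}=x$ and $\alpha y\alpha^{-1}=x^ky$, and put $\alpha'=y\alpha y^{-1}$. Then
$$x^k=\alpha\,\alpha'^{-1},\qquad\text{and }x,\alpha,\alpha'\text{ commute pairwise.}\tag{2}$$
Thus $e(x)=0$, and likewise $e(y)=0$. By (2), $y=1$ implies $x=1$, and conversely by symmetry. So neither $x$ nor $y$ is periodic.

**Lemma 3.1.** *The braid $x$ is supported in the $x$-disks.*

*Proof.* Suppose that the piece $W$ of $x$ adjacent to $\partial\mathbb D_m$ is pseudo-Anosov. By (2) and Lemma 2.1, it is the outer piece of $\alpha$ or of $\alpha'$, and is pseudo-Anosov for that braid. Since $\alpha$ and $\alpha'$ are conjugate, both have pseudo-Anosov outer pieces, and by Lemma 2.1 both of these equal $W$. Hence $yW=W=xW$, and $W=\mathbb D_m$ by irreducibility.

By (N2), $y$ preserves the common pair of foliations of $\alpha$ and $\alpha'$. If it exchanged them, $y^2$ would preserve their measures and $y$ would be periodic. So $y$ preserves each foliation. Then $\alpha$ and $\alpha'$ scale the measures by the same factors, and $x$ is periodic by (2). This is a contradiction.

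Therefore the braid $\bar x$ obtained by shrinking the $x$-disks is periodic. Write $x^N=\Delta_m^{2j}g$ with $N\geq 1$ and $g$ supported in the $x$-disks. By (N4), $j=N\omega(x)$. The braids $x^{ki}y=\alpha^iy\alpha^{-i}$, $i\in\mathbb Z$, all have the same twist number, so the quasimorphism property gives $\omega(x)=0$. Hence $\bar x^N=1$ and $\bar x=1$. ∎

**Lemma 3.2.** *Let $D$ be an $x$-disk. Then $D\cap yD=\varnothing$, and for some $\varepsilon=\pm1$ the boundary of $y^\varepsilon D$ does not cross $C(x)$.*

*Proof.* By (2) and Lemma 2.1, $\partial D$ belongs to $C(\alpha)$ or to $C(\alpha')$. Accordingly, $y\,\partial D\in C(\alpha')$ or $y^{-1}\partial D\in C(\alpha)$. Neither system crosses $C(x)$, which gives $\varepsilon$.

The disks $D$ and $y^\varepsilon D$ have non-crossing boundaries and equally many punctures, so they are equal or disjoint. Equality contradicts irreducibility, because $xD=D$. ∎

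Give the interior of $\mathbb D_m$ minus the punctures a complete hyperbolic metric of finite area, and represent all curves by geodesics. Let $X$ and $Y$ be the closures of the complements of the $x$-disks and of the $y$-disks. By Lemma 3.1 we may take $x$ to be the identity on $X$, and $y$ to be the identity on $Y$.

A *lift* $\tilde Z$ of a connected subsurface $Z$ with geodesic boundary is a component of its preimage in $\mathbb H^2$. It is the convex hull of its limit set $\Lambda(\tilde Z)$. The components of the complement of $\Lambda(\tilde Z)$ in the circle at infinity are the *gaps* of $\tilde Z$. They correspond to its boundary lines and have disjoint closures.

Once a lift $\tilde Y$ is chosen, $\tilde y$ denotes the lift of $y$ which is the identity on $\tilde Y$. It fixes $\Lambda(\tilde Y)$ pointwise and acts on each gap of $\tilde Y$ preserving the order. By $\tilde y\tilde Z$ we mean the lift of $yZ$ with limit set $\tilde y\Lambda(\tilde Z)$.

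**Lemma 3.3.** *Let $D$ be any disk bounded by a curve, with $D\cap yD=\varnothing$. If lifts $\tilde D$ and $\tilde Y$ intersect, then $\Lambda(\tilde D)$ lies in the union of two gaps of $\tilde Y$ and meets both. Each component of $D\cap Y$ is an unpunctured quadrilateral with edges alternately on $\partial D$ and $\partial Y$.*

*Proof.* The convex sets $\tilde D$ and $\tilde y\tilde D$ are at positive distance, so their limit sets are disjoint. Hence $\Lambda(\tilde D)$ misses $\Lambda(\tilde Y)$. It is not contained in one gap, because $\tilde D$ meets $\tilde Y$.

Suppose that it contains points $p_1,p_2,p_3$ in three different gaps. Each $\tilde yp_i$ lies in the same gap as $p_i$, so no component of the circle minus $\{p_1,p_2,p_3\}$ contains all three points $\tilde yp_i$. Then the ideal triangles spanned by the two triples intersect, contrary to $\tilde D\cap\tilde y\tilde D=\varnothing$.

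So there are exactly two gaps. The set $\tilde D\cap\tilde Y$ is bounded by their two lines and by the two boundary lines of $\tilde D$ running from one gap to the other. It is a compact quadrilateral, so its stabilizer in the deck group is trivial and it projects homeomorphically. ∎

Thus $\partial X\cup\partial Y$ cuts the surface into regions of four kinds. Here $D$ denotes an $x$-disk and $E$ a $y$-disk.

- The *$x$-bands* are the components of the sets $D\cap Y$. Each is a quadrilateral with two *ends* on $\partial Y$ and two *sides* on $\partial X$.
- The *$y$-bands* are the components of the sets $E\cap X$, with ends on $\partial X$ and sides on $\partial Y$.
- The *nodes* are the components of the sets $D\cap E$. They are adjacent to the ends of bands.
- The *faces* are the components of $X\cap Y$. They are adjacent to the sides of bands. A face which is an unpunctured quadrilateral is a *square*.

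An inclusion $D\subset E$ is impossible, since it would give $D\subset E\cap xE$. Likewise $E\not\subset D$. So every $x$-disk contains an $x$-band, and its nodes and $x$-bands are the vertices and edges of a tree. The same holds for $y$-disks. The edges of a node lie alternately on $\partial X$ and $\partial Y$, so it has the same valence in its two trees.

We shall use twice the following observation. If disjoint proper segments cut a surface into unpunctured quadrilaterals, each with exactly two opposite edges on the segments, then the Euler characteristic is zero. This cannot happen for a subsurface with geodesic boundary.

**Lemma 3.4.** *Let $D$ be an $x$-disk.*

*(a) At least one of $yD$, $y^{-1}D$ is contained in an $x$-disk.*

*(b) Some face adjacent to $D$ is not a square.*

*Proof.* (a) Let $D^*=y^\varepsilon D$ be as in Lemma 3.2, and suppose that it lies in no $x$-disk. Then $Z=D^*\cap X$ is a subsurface with geodesic boundary. Cut it along $\partial Y$.

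Since $D^*\cap yD^*=\varnothing$, Lemma 3.3 shows that $D^*\cap Y$ consists of quadrilaterals. The parts of $Z$ in $Y$ are obtained by cutting these along $\partial X$. The parts of $Z$ in the $y$-disks are obtained by cutting $y$-bands along $\partial D^*$. In both cases each cut joins the two opposite edges lying on $\partial Y$, because $\partial X\cap\partial D^*=\varnothing$ and geodesics form no unpunctured bigons. So all parts of $Z$ are quadrilaterals, contradicting the observation.

(b) The surface $X$ is cut by $\partial Y$ into faces and $y$-bands. Suppose that all those adjacent to $\partial D$ are unpunctured quadrilaterals. In each of them, both edges lying on $\partial Y$ have an endpoint on $\partial D$. So its two neighbors in $X$ are also adjacent to $\partial D$. By connectedness these quadrilaterals exhaust $X$, again contradicting the observation. ∎

Fix a lift $\tilde Y$ and two of its gaps $J,J^*$. The lifts of $x$-disks whose limit sets meet both $J$ and $J^*$ form a *bundle*. Each member meets $\tilde Y$ in a lifted $x$-band. A bundle is finite, because all geodesics from $J$ to $J^*$ meet a fixed compact set, and it is linearly ordered along $J$. The part of $\tilde Y$ between consecutive members is a lifted square. Conversely, the two $x$-bands adjacent to a lifted square belong to the same bundle. Thus the faces at the two extremities of a bundle are not squares.

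For a member $\tilde D$, the set $\tilde y\tilde D$ also runs from $J$ to $J^*$ and is disjoint from $\tilde D$. So it lies beyond one of the two sides of the band $\tilde D\cap\tilde Y$. Call this side the *front* and the other the *back*. The front is indicated by the direction in which $\tilde y$ moves any point of $\Lambda(\tilde D)\cap J$, and $\tilde y^{-1}\tilde D$ lies beyond the back. These notions are invariant under deck transformations, so every $x$-band has a front and a back.

**Lemma 3.5.** *Let $s_1,s,s_2$ be consecutive edges of a face, where $s$ is a side of a $y$-band. Then one of $s_1,s_2$ is a front and the other is a back.*

*Proof.* Lift the face to $\tilde Y$. The edge $s$ lifts to a boundary line $l$ of $\tilde Y$, with gap $J$. Across $l$ lies a lift $\tilde E$ of a $y$-disk. The opposite side of the lifted $y$-band lies on another boundary line $l'$ of $\tilde E$, which bounds a gap $J'\subset J$ of $\tilde E$. For $i=1,2$, the line $l_i$ containing the lift of $s_i$ continues along an end of this $y$-band. So it crosses $l'$ and has an endpoint $p_i\in J'$.

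The map $\tilde y$ preserves $\tilde E$, hence permutes its gaps. Suppose that $\tilde yJ'=J'$. Then $\tilde y$ commutes with a non-trivial deck translation $h$ along $l'$. It also commutes with the stabilizer of $\tilde Y$. Take a hyperbolic element $g$ of this stabilizer with axis different from $l$. For large $N$, the axis of $g^Nh^N$ has its endpoints near a fixed point of $g$ and a fixed point of $h$, so it crosses $l$. It projects to a $y$-invariant closed geodesic crossing $\partial E\in C(y)$, contrary to (N3).

Hence $\tilde yJ'\cap J'=\varnothing$, and $\tilde y$ moves $p_1$ and $p_2$ in the same direction along $J$. The face lies between $l_1$ and $l_2$, so the lemma follows. ∎

Call an $x$-disk $D$ *positive* if $yD$ lies in an $x$-disk, and *negative* if $y^{-1}D$ does.

**Lemma 3.6.** *Every $x$-disk has exactly one sign. The members of a non-empty bundle can be listed in order as $\tilde D_1,\dots,\tilde D_{2r}$ so that the odd ones are positive, the even ones are negative, and $\tilde y\tilde D_{2i-1}=\tilde D_{2i}$ for all $i$.*

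*Proof.* If a member $\tilde D$ is positive, then $\tilde y\tilde D$ lies in another member of the same bundle, beyond the front of $\tilde D$. So the face at the front is a square. Similarly, the face at the back of a negative member is a square. By Lemma 3.4, every disk therefore has exactly one sign. Moreover:

(∗) On a non-square face, fronts belong to negative disks and backs belong to positive disks.

By (∗) and Lemma 3.5, a $y$-band adjacent to a non-square face joins $x$-disks of opposite signs. All the $y$-bands of a bundle (defined with $x$ and $y$ exchanged) join the same two $x$-disks, and the extreme ones are adjacent to non-square faces. Hence *every* $y$-band joins $x$-disks of opposite signs.

Now consider a bundle $\tilde D_1,\dots,\tilde D_L$ of lifts of $x$-disks. Consecutive members are joined by a $y$-band, so their signs alternate. By Lemma 3.5 all their fronts face the same way, say towards increasing indices. By (∗), $\tilde D_1$ is positive and $\tilde D_L$ is negative. So $L$ is even.

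Since $\tilde D_2$ is negative, $\tilde y^{-1}\tilde D_2$ lies in an earlier member, which must be $\tilde D_1$. Thus $\tilde D_2\subset\tilde y\tilde D_1$. But $\tilde y\tilde D_1$ itself lies in a member, so $\tilde y\tilde D_1=\tilde D_2$. In the same way, $\tilde y^{-1}\tilde D_L=\tilde D_{L-1}$.

By Lemma 3.4(b) and (∗), every positive disk has a lift which is first in some bundle, and every negative disk has a lift which is last in some bundle. Therefore $y$ maps each positive disk *onto* a negative one, and $y^{-1}$ maps each negative disk *onto* a positive one. In any bundle, $\tilde y$ thus gives an increasing bijection from the odd members to the even members. This proves the lemma. ∎

**Lemma 3.7.** *Every $y$-disk $E$ consists of two nodes and one band, and $y$ exchanges these nodes up to isotopy.*

*Proof.* Let $V$ be a leaf of the tree of $E$, joined by the $y$-band $Q$ to a node $V'$. Then $V$ is a bigon. One of its edges is an end of $Q$. The other is an end of an $x$-band $P$, contained in an $x$-disk $D$. Along $\partial E$, this end of $P$ is preceded and followed by sides of $Q$.

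Let $\varepsilon=\pm1$ be the sign of $D$. Choose adjacent lifts $\tilde Y,\tilde E$ and a lift $\tilde D$ such that $\tilde D\cap\tilde Y$ lifts $P$ and $\tilde D\cap\tilde E$ lifts $V$. By Lemma 3.6, $\tilde D'=\tilde y^\varepsilon\tilde D$ is a neighbor of $\tilde D$ in its bundle. The square between them has an edge on $\partial\tilde E$, and this edge is a lifted side of $Q$. So $\tilde D'\cap\tilde E$ lifts $V'$.

Geodesics are in minimal position, so $y^\varepsilon$ is isotopic to a homeomorphism which takes $D$ and $E$ exactly onto $y^\varepsilon D$ and $E$ [7, Lemma 2.9]. The corresponding lift takes $\tilde D\cap\tilde E$ onto $\tilde D'\cap\tilde E$. Hence this homeomorphism maps $V$ onto $V'$, corners to corners. So $V'$ is a leaf as well, and $E=V\cup Q\cup V'$.

The same homeomorphism maps $Q\cup V'$ onto $Q\cup V$. Since $Q$ has no punctures, it exchanges $V$ and $V'$ up to isotopy. ∎

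*Proof of Theorem 1.6.* By Lemma 3.7, every node is attached to one $x$-band and one $y$-band. So a component of the union of all $x$-disks and $y$-disks is an annulus formed by a cyclic chain of nodes and bands. Each of its two boundary circles runs along one side of every band of the chain. By Lemma 3.6, every $x$-band is adjacent to a square. The boundary of this square is one of the two circles, so the chain has four bands and four nodes.

Each node is a geodesic bigon and so contains a puncture. The annulus and the square together form a disk. A circle running just outside this disk lies in $X\cap Y$, so it is fixed by $x$ and $y$. By irreducibility it encloses all the punctures, and there are no other nodes. By Lemma 3.7, $x$ and $y$ permute the four nodes. By irreducibility again, each node contains exactly one puncture. Thus $m=4$.

There are two $x$-disks $D_\pm$ and two $y$-disks $E_\pm$, labeled so that
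$$yD_+=D_-,\qquad xE_+=E_-.$$
The disks $D_+,E_+,D_-,E_-$ are neighborhoods of the consecutive edges of an embedded quadrilateral with vertices at the punctures.

This labeled configuration determines $(x,y)$. Indeed, since $e(y)=0$, we have $y=(h_+h_-^{-1})^j$, where $h_\pm$ is the half-twist in $E_\pm$. The curve $\partial D_+$ crosses $C(h_+h_-^{-1})$, so its orbit under this braid is infinite, and at most one $j$ gives $yD_+=D_-$. The same applies to $x$.

Finally, $(c,v)$ satisfies the hypotheses of the theorem, by (1) and Lemma 2.4(a) for the identity of $B_4$. Some homeomorphism of $\mathbb D_4$ takes its labeled configuration to that of $(x,y)$. By the preceding paragraph, the induced automorphism takes $(c,v)$ to $(x,y)$. ∎

*Proof of Theorem 1.1 for $n=4$.* Suppose that $\varphi(K_4)\ne1$. By (1), admissibility and Lemma 2.4(a), Theorem 1.6 applies to $x=\varphi(c)$, $y=\varphi(v)$. Now use Lemma 2.4(b). ∎

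The remaining proofs of this section are valid for each $n$ for which Theorem 1.1 is known.

*Proof of Theorem 1.3.* Put $H=\varphi(K_n)$. We construct the blocks by induction on $m$. If $H=1$, take the empty family. Otherwise shrink the $H$-disks to get a homomorphism $\bar\varphi$ defined on $\Gamma$. By Lemmas 2.2 and 2.4(a), the group $\bar H$ is trivial or irreducible.

If $\bar H\ne1$, Theorem 1.1 applies to $\bar\varphi$. So $\mathbb D_m$ is a block whose tubes are the $H$-disks and small disks around the remaining punctures.

If $\bar H=1$, then $H$ is supported in the $H$-disks. The stabilizer in $\Gamma$ of an $H$-disk has finite index and contains $K_n$, so it is admissible. Deleting the strings outside this disk maps the stabilizer to a smaller braid group. Take all the blocks given by induction for these homomorphisms.

The construction depends only on the subgroup $H$ and commutes with conjugation in $B_m$. In particular, $\varphi(\Gamma)$ permutes the blocks. ∎

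*Proof of Corollaries 1.4 and 1.5.* If $\varphi(K_n)\ne1$, there is a block, so $\varphi$ is injective on $K_n$. The normal subgroups $\ker\varphi$ and $K_n$ of $\Gamma$ then commute, and $\ker\varphi$ is central by Lemma 2.3.

If also $m<2n$, there is exactly one block $\Omega$, and each tube has one puncture. After applying an automorphism of $B_m$, we may assume that $\varphi|_{K_n}$ is the standard inclusion. The braid $\theta(g)=g^{-1}\varphi(g)$ preserves $\Omega$ and centralizes $K_n$. By Lemma 2.3 it centralizes $B_n$, so $\theta$ is a homomorphism. ∎

## 4. The case $n\ge5$

Here we prove Theorem 1.1 for $n\ge5$, using Theorem 1.3 for $n=4$. By Lemma 2.4, it suffices to consider a non-trivial irreducible $\varphi:B'_n\to B_m$ and to show that $m=n$ and $\varphi$ extends to an automorphism. The idea of concentrating on maximal reduction curves also appears in [5].

The group $B'_n$ is generated by the braids $\sigma_i\sigma_1^{-1}$ (see [11] or [10, §3]). Since $\sigma_2\sigma_1^{-1}=(\sigma_2\sigma_4^{-1})(\sigma_4\sigma_1^{-1})$, it is generated by the braids $\sigma_i\sigma_j^{-1}$ with $|i-j|\ge2$. All of these are conjugate to $c$ in $B'_n$, so $\varphi(c)\ne1$.

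A *$j$-disk* is a subdisk of $\mathbb D_n$ with $j$ punctures. Let $U_0$ be the round $4$-disk around the punctures $1,\dots,4$, and let $a_i$ be the arc of $\sigma_i$. Each $4$-disk $U$ supports a copy of $B'_4$. Restricting $\varphi$ to this copy, the construction in the proof of Theorem 1.3 gives a non-empty family, the *blocks of $U$*. For $g\in B'_n$, the braid $\varphi(g)$ takes the blocks of $U$ to those of $gU$. Note that $B'_n$ is transitive on $4$-disks.

For a block $\Omega$ of $U$, the corresponding automorphism of $B_4$ is induced by a homeomorphism from $U$ to $\Omega$ with its tubes shrunk. It assigns to each puncture $p\in U$ a tube $V_\Omega(p)$, and to each arc $a\subset U$ a disk $D_\Omega(a)$ containing two tubes. By Lemma 2.3 these assignments are well defined, and hence $B'_n$-equivariant. They have two properties.

**(i)** For disjoint arcs $a,a'\subset U$, the braid $\varphi(\sigma_{a'}\sigma_a^{-1})$ is supported in the disks $D_\Omega(a)$, $D_\Omega(a')$, where $\Omega$ ranges over the blocks of $U$. Their boundaries belong to its canonical reduction system. This follows from the definition of a block and (N1).

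**(ii)** We have $\partial D_\Omega(a)\in C(\alpha_a)$, where $\alpha_a=\varphi(\sigma_a^{n(n-1)}\Delta_n^{-2})$. Indeed, some power of $\alpha_a$ preserves $\Omega$ and its tubes. The $4$-braid which it induces acts on $K_4$ like a non-zero power of the half-twist corresponding to $a$. By Lemma 2.3 it equals this power modulo the center, and (N1) applies.

Let $\ell$ be the largest number of punctures in a tube. Call a block *thick* if its tubes have $\ell$ punctures. Let $\mathcal M(a,U)$ and $\mathcal V(p,U)$ be the sets of all $D_\Omega(a)$ and of all $V_\Omega(p)$, respectively, where $\Omega$ ranges over the thick blocks of $U$.

**Lemma 4.1.** *The set $\mathcal M(a)=\mathcal M(a,U)$ does not depend on $U\supset a$.*

*Proof.* We may assume that $a=a_1$. The stabilizer of $a_1$ in $B_n$ is generated by $\sigma_1$, which is central in it, together with $\Delta_3^2$ and $\sigma_3,\dots,\sigma_{n-1}$. So its stabilizer $S$ in $B'_n$ is generated by $\Delta_3^2\sigma_1^{-6}$ and the braids $\sigma_i\sigma_1^{-1}$, $i\ge3$. Since $S$ is transitive on the $4$-disks containing $a_1$, it suffices to show that $\varphi(S)$ preserves $\mathcal M(a_1,U_0)$.

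All these generators except $g=\sigma_4\sigma_1^{-1}$ preserve $U_0$. Let $D\in\mathcal M(a_1,U_0)$. Since $\varphi(g)$ commutes with $\alpha_{a_1}$, (ii) shows that $\partial D$ does not cross $C(\varphi(g))$. By (i), $\varphi(g)$ is supported in disjoint disks bounded by curves of $C(\varphi(g))$, each with at most $2\ell$ punctures. The disk $D$ has $2\ell$ punctures, so each of these disks is contained in $D$ or disjoint from it. Hence $\varphi(g)D=D$. ∎

**Lemma 4.2.** *The set $\mathcal V(p)=\mathcal V(p,U)$ does not depend on $U\ni p$.*

*Proof.* Let $a,b\subset U$ be arcs meeting only at their common endpoint $p$. Then $\mathcal V(p,U)$ consists, up to isotopy, of the non-empty intersections of a disk of $\mathcal M(a)$ with a disk of $\mathcal M(b)$. So $\mathcal V(p,U)=\mathcal V(p,U')$ whenever $U$ and $U'$ contain a common $3$-disk containing $p$.

Any two $4$-disks containing $p$ are connected by a chain of such pairs, by the argument of [14]. Namely, let $p=1$. Its stabilizer in $B_n$ is transitive on these disks and is generated by $\sigma_1^2,\sigma_2,\dots,\sigma_{n-1}$. Each generator, and its inverse, takes $U_0$ to a disk containing the round $3$-disk around $1,2,3$. ∎

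*Proof of Theorem 1.1 for $n\ge5$.* Any two punctures lie in a common $4$-disk. So the tubes in $\mathcal V(1),\dots,\mathcal V(n)$ are pairwise disjoint. They are permuted by $\varphi(B'_n)$, and irreducibility gives $\ell=1$.

Thus all blocks are thick, and we may regard each $\mathcal V(p)$ as a set of punctures. Each $\mathcal M(a_i)$ is then a set of arcs matching $\mathcal V(i)$ bijectively with $\mathcal V(i+1)$. Any two of the arcs $a_i$ lie in a common $4$-disk, so the geodesic arcs in $\bigcup_i\mathcal M(a_i)$ have pairwise disjoint interiors. They therefore form disjoint embedded paths, each passing through $n$ punctures.

By (i), the images of the generators $\sigma_i\sigma_j^{-1}$, $|i-j|\ge2$, are supported near these paths. By irreducibility there is only one path, and $m=n$. After a conjugation we have $\mathcal M(a_i)=\{a_i\}$ for all $i$. The definition of a block now gives
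$$\varphi(\sigma_i\sigma_j^{-1})=(\sigma_i\sigma_j^{-1})^{\pm1},\qquad|i-j|\ge2.$$
The sign is independent of $(i,j)$ by equivariance, since $B'_n$ is transitive on ordered pairs of disjoint arcs. So $\varphi$ is the restriction of the identity or of the automorphism $\sigma_i\mapsto\sigma_i^{-1}$. ∎
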